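\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slope}{slope}

\begin{document}

\title[Minimal subshifts with slope less than 2]{Maximal equicontinuous factors of minimal subshifts with complexity slope less than $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symbolic dynamics, word complexity, discrete spectrum, balancedness, almost one-to-one extension, Pisot conjecture}
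\subjclass[2020]{Primary 37B10; Secondary 37A25}

\begin{abstract}
We prove that an infinite minimal subshift with $\limsup p(q)/q<2$ is measure-theoretically isomorphic to its maximal equicontinuous factor as soon as it has one irrational continuous eigenvalue, or is balanced on words. Creutz and Pavlov obtained this isomorphism for $\limsup p(q)/q<3/2$, where they showed that both conditions are automatic. In their range we strengthen the conclusion: the factor map is boundedly finite-to-one, and almost every fiber is a single point. Three examples show that both constants are optimal and that a measurable eigenvalue does not suffice.
\end{abstract}

\maketitle

\section{Introduction}

A subshift with few words tends to resemble a rotation of a compact abelian group. Creutz and Pavlov \cite{CP} made this precise for minimal subshifts whose word complexity grows with slope less than $3/2$. At slope $3/2$ there may be no rotation factor at all. In this work we show that this does not end the phenomenon: all the way up to slope $2$, a single irrational circle factor forces the whole system to be measurably a rotation. We also show that below $3/2$ the resemblance is topological, and not only measurable.

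We first recall what is known, then state our results and their consequences. Formal definitions are in Section~\ref{defs}.

\subsection{Word complexity and maximal equicontinuous factors}

Let $p(q)$ be the number of words of length $q$ in a subshift $X$, and call
\[
\slope(X)=\limsup_{q\to\infty} p(q)/q
\]
the \textbf{slope} of $X$. A minimal subshift of slope less than $3$ has a unique invariant probability measure $\mu$ \cite{Bos}. All measure-theoretic statements below refer to it. We write $\phi:X\to\M$ for the map onto the \textbf{maximal equicontinuous factor (MEF)}, and $E_X\subset\R$ for the group of continuous additive eigenvalues.

Creutz and Pavlov proved discrete spectrum for slope less than $4/3$ in \cite{CP23}, where they also built a weakly mixing example of slope $3/2$. The main theorem of \cite{CP} closes the gap. It states that an infinite minimal subshift of slope less than $3/2$ has an irrational continuous eigenvalue, is balanced on words, and is measure-theoretically isomorphic to its MEF through $\phi$. It also computes $E_X$ and $\M$ from an S-adic expansion. See \cite{Cr} for a recent account of this and other complexity thresholds.

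Two questions remain. The weakly mixing example has no nontrivial eigenvalues, so it says nothing about how far the isomorphism persists when an irrational eigenvalue is present. Also, an isomorphism $\phi$ need not have even one singleton fiber \cite{DG}, so the theorem does not decide whether $X$ is an almost one-to-one extension of $\M$.

\subsection{Our main results}

\begin{maintheorem}\label{A}
Let $X$ be an infinite minimal subshift with $\limsup p(q)/q<2$. If $X$ has an irrational continuous eigenvalue, then $X$ is balanced on words. If $X$ is balanced on words, then:
\begin{itemize}
\item $\phi$ is a measure-theoretic isomorphism, so $X$ has discrete spectrum and every measurable eigenfunction agrees almost everywhere with a continuous one;
\item $E_X=\{\int g\,d\mu : g\in C(X,\Z)\}$, and this group has rank at most two and is the dimension group of $X$.
\end{itemize}
For two such subshifts, orbit equivalence, strong orbit equivalence and equality of the groups $E_X$ are equivalent.
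\end{maintheorem}

In particular there is a dichotomy which assumes nothing beyond the complexity bound.

\begin{corollary}\label{dich}
Let $X$ be an infinite minimal subshift with $\limsup p(q)/q<2$. Either $\M$ is an odometer (possibly finite), or $\phi$ is a measure-theoretic isomorphism and $\M$ is a twisted product of a (possibly finite) odometer with a circle or solenoid.
\end{corollary}

Our second theorem has exactly the hypothesis of \cite{CP} and a stronger conclusion.

\begin{maintheorem}\label{B}
Let $X$ be an infinite minimal subshift with $\limsup p(q)/q<3/2$. Then the fibers of $\phi$ have bounded cardinality, and Haar-almost every fiber is a single point.
\end{maintheorem}

In the terminology of \cite{GJY}, such an $X$ is a regular almost one-to-one extension of its MEF, or equivalently is diam-mean equicontinuous.

One might hope to raise the constant in Theorem~\ref{A}, to allow a measurable eigenvalue there, or to obtain the conclusion of Theorem~\ref{B} from the hypotheses of Theorem~\ref{A}. None of these is possible.

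\begin{maintheorem}\label{C}
There are infinite minimal binary subshifts as follows.
\begin{enumerate}
\item[(i)] Given any positive function $\epsilon(q)\to0$, one which satisfies $p(q)\le(2-\epsilon(q))q$ for all large $q$, is balanced on words, has an irrational continuous eigenvalue, and does not have discrete spectrum.
\item[(ii)] One of slope $3/2$ which has an irrational measurable eigenvalue and does not have discrete spectrum.
\item[(iii)] One of slope $3/2$ which has an irrational continuous eigenvalue, so that $\phi$ is a measure-theoretic isomorphism, but for which no fiber of $\phi$ is a single point.
\end{enumerate}
\end{maintheorem}

\subsection{The Sarnak conjecture}

By \cite[Theorem 1.2]{HWY}, Sarnak's conjecture holds for any system all of whose invariant measures have discrete spectrum. As in \cite{CP}, this yields the following.

\begin{corollary}
Let $X$ be a minimal subshift of slope less than $2$ which is balanced on words or has an irrational continuous eigenvalue. Then for all $f\in C(X)$ and $x\in X$, the sequence $f(\sigma^nx)$ is orthogonal to the M\"obius function.
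\end{corollary}

\subsection{Substitutions and the Pisot conjecture}

Subshifts of slope less than $2$ have S-adic expansions on two letters, so Theorem~\ref{A} is a case of the S-adic Pisot conjecture. For a single Pisot substitution on two letters, discrete spectrum is due to Barge and Diamond \cite{BD} and Hollander and Solomyak \cite{HS}. Berth\'e, Minervino, Steiner and Thuswaldner \cite{BMST} treat sequences of substitutions on two letters. They need no complexity bound, but they assume that the sequence is unimodular and recurrent, with a uniform balance constant along the returns. The proof in \cite{CP} lists the substitutions which can occur and derives an exponential estimate from the list.

Our proof of Theorem~\ref{A} uses no recurrence, unimodularity, classification or rate of decay. As in \cite{BD}, we draw points of $X$ as staircases in the plane, one for each scale. Points in the same fiber of $\phi$ give staircases on the same lattice, and these can approach each other only where the points share a long word. For a typical pair of distinct points this happens near the origin at only finitely many scales. So one staircase eventually stays above the other, and this defines a shift-invariant order on the fibers. Ergodicity then forces the fiber measures to be point masses.

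\subsection{$2$ and $3/2$ as thresholds}

The three theorems identify new thresholds in the style of \cite{CP}.

\begin{corollary}
With $X$ ranging over infinite, minimal, uniquely ergodic subshifts,
\begin{align*}
2&=\min\{\slope(X): E_X\not\subset\Q\text{ and $X$ does not have discrete spectrum}\}\\
&=\min\{\slope(X): X\text{ is balanced on words and does not have discrete spectrum}\},\\
3/2&=\min\{\slope(X): \phi\text{ is a measure-theoretic isomorphism with no singleton fiber}\}.
\end{align*}
\end{corollary}

\subsection{Summary}

Section~\ref{defs} fixes definitions. Section~\ref{blocks} describes the structure of subshifts of slope less than $2$, and Section~\ref{disc} proves Theorem~\ref{A}; these two sections do not use \cite{CP}. Section~\ref{fibers} proves Theorem~\ref{B} from the structure theorem and estimates of \cite{CP}. Section~\ref{examples} contains the examples.

\section{Definitions}\label{defs}

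A \textbf{subshift} is a closed subset $X$ of $\mathcal A^\Z$, with $\mathcal A$ finite, which is invariant under the left shift $\sigma$ and its inverse. It is \textbf{minimal} if every orbit is dense. We write $|W|$ for the length of a word $W$, and $|W|_V$ for the number of occurrences of $V$ in $W$. A word is \textbf{right-special} if at least two letters can follow it in $X$. The difference $p(n+1)-p(n)$ is the sum, over words of length $n$, of the number of followers minus one. It is positive when $X$ is infinite.

Write $e(t)=\exp(2\pi it)$, and $\|t\|$ for the distance from $t$ to $\Z$. A real $\gamma$ is a \textbf{continuous eigenvalue} if $f\circ\sigma=e(\gamma)f$ for a nonzero continuous $f$, and a \textbf{measurable eigenvalue} if this holds for a nonzero $f\in L^2(\mu)$. The subshift has \textbf{discrete spectrum} if eigenfunctions span $L^2(\mu)$.

For minimal $X$, the MEF $\M$ is the dual group of $E_X/\Z$, with the rotation $T$ by the character $\gamma\mapsto e(\gamma)$. Every continuous equivariant map from $X$ to a rotation of a compact abelian group is constant on the fibers of $\phi$.

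A subshift is \textbf{balanced on words} if, for each word $V$, the difference $|W|_V-|W'|_V$ is bounded over words $W,W'$ of $X$ of equal length. By the Gottschalk--Hedlund theorem \cite{GH}, a continuous function with bounded Birkhoff sums on a minimal system is the coboundary of a continuous function. So a minimal $X$ is balanced on words exactly when every locally constant $g:X\to\R$ can be written
\begin{equation}\label{cob}
g=\beta+h\circ\sigma-h,\qquad \beta\in\R,\quad h\in C(X,\R).
\end{equation}

\section{Block structure of minimal subshifts with slope less than $2$}\label{blocks}

Throughout this section and the next, $X$ is an infinite minimal subshift of slope less than $2$.

\subsection{Two blocks at every scale}

\begin{lemma}\label{scales}
There are integers $C$ and $4\le n_0<n_1<\cdots$ such that, for all $k$,
\[
p(n_k+1)=p(n_k)+1,\qquad p(n_k)\le2n_k,\qquad 2n_k\le n_{k+1}\le Cn_k .
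\]
\end{lemma}

\begin{proof}
Choose $\delta>0$ and $q_0\ge4$ with $p(q)\le(2-\delta)q$ for $q\ge q_0$. Suppose that $a\geq q_0$ and that $p(n+1)-p(n)\ge2$ for all $a\le n<b$. Then $(2-\delta)b\ge p(b)\ge a+2(b-a)$, so $b\le a/\delta$. Hence the first $n\ge a$ with $p(n+1)=p(n)+1$ is at most $a/\delta$. Take $a=q_0$ to define $n_0$, and $a=2n_k$ to define $n_{k+1}$.
\end{proof}

There is a unique right-special word $w_k$ of length $n_k$, and it has two followers. We use the usual decomposition into its return words.

\begin{definition}
An integer $t$ is a \textbf{$k$-cut} of $x\in X$ if $x_{[t-n_k,t)}=w_k$. A \textbf{$k$-block} is a word $x_{[s,s')}$ where $s<s'$ are consecutive $k$-cuts. Let $-r_k(x)$ be the last $k$-cut which is at most $0$. A function on $X$ is \textbf{$k$-local} if it depends only on $r_k(x)$ and on the $k$-block containing position $0$.
\end{definition}

\begin{lemma}\label{two}
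For each $k$ the following hold.
\begin{enumerate}
\item[(i)] There are exactly two $k$-blocks. If they are named $u_k,v_k$ so that $|v_k|\le|u_k|$, then $n_k/2\le|u_k|\le2n_k$.
\item[(ii)] Both $w_ku_k$ and $w_kv_k$ end in $w_k$. In particular $w_k$ has period $|v_k|$ if $|v_k|<n_k$.
\item[(iii)] Every $(k+1)$-cut is a $k$-cut. Functions of $x_{[-n_k,0]}$ are $k$-local, and $k$-local functions are locally constant and $(k+1)$-local.
\item[(iv)] If $f$ is $k$-local, the sum of $f(\sigma^tx)$ over the positions $t$ of a $k$-block depends only on the block. Call the two sums $f(u_k)$ and $f(v_k)$. If both vanish, then $f=F\circ\sigma-F$ for the $k$-local function $F(x)=\sum_{-r_k(x)\le t<0}f(\sigma^tx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By minimality, cuts occur with bounded gaps. At a cut there are two choices for the next letter, and after that every letter is forced until the next cut. So there are two blocks.

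The words $x_{[t-n_k,t)}$, for $t$ in one block, are distinct. Indeed the first is $w_k$, and each of the others determines the distance to the next cut. Thus $|u_k|\le p(n_k)\le2n_k$. Every word $x_{[t-n_k,t]}$ is determined by the block containing $t$ and the place of $t$ in it. Thus $|u_k|+|v_k|\ge p(n_k+1)\ge n_k$. This proves (i), and (ii) holds by definition.

A suffix of a right-special word is right-special, so $w_k$ is a suffix of $w_{k+1}$. Since a $(k+1)$-block is always preceded by $w_{k+1}$, it determines the $k$-cuts inside it. This gives (iii). Part (iv) follows from the definitions.
\end{proof}

\subsection{Eigenvalues and balancedness}

The next proof rests on the standard passage from eigenvalues to integer-valued coboundaries; see \cite{CDP,BCE}.

\begin{proposition}\label{bal}
If $X$ has an irrational continuous eigenvalue $\alpha$, then $X$ is balanced on words.
\end{proposition}

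\begin{proof}
An eigenfunction for $\alpha$ has constant modulus, and $X$ is totally disconnected. So we may take it to be $e(h_0)$ with $h_0\in C(X,\R)$. Then $g_0=\alpha+h_0-h_0\circ\sigma$ belongs to $C(X,\Z)$.

Let $g$ be locally constant. Composing with a power of $\sigma$ changes a function by a coboundary, so we may assume that $g$ and $g_0$ are functions of $x_{[-n_k,0]}$ for some $k$. The Birkhoff averages of $g_0$ tend to $\alpha\notin\Q$. Hence the integer vectors $(g_0(u_k),g_0(v_k))$ and $(|u_k|,|v_k|)$ are not proportional. So for suitable reals $b,c$, the function $g-b-cg_0$ sums to zero over both $k$-blocks. By Lemma~\ref{two}(iv), $g$ has the form \eqref{cob}.
\end{proof}

\begin{remark}\label{liminf}
This proof needs only that $p(n+1)=p(n)+1$ for infinitely many $n$. It therefore applies whenever $\liminf p(q)/q<2$.
\end{remark}

\subsection{A scale-free ergodic theorem}

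We will need ergodic averages to converge at the same speed at all scales.

\begin{lemma}\label{unif}
For each $\epsilon>0$ there is $K$ with the following property. For every $k$, every $k$-local $f:X\to[-1,1]$, every $L\ge Kn_k$ and all $x,y\in X$,
\[
\Big|\sum_{t=0}^{L-1}\big(f(\sigma^tx)-f(\sigma^ty)\big)\Big|\le\epsilon L .
\]
\end{lemma}

\begin{proof}
For $j\ge k$, let $I_j$ be the closed interval with endpoints $f(u_j)/|u_j|$ and $f(v_j)/|v_j|$. The average of $f$ over any string of $j$-blocks lies in $I_j$. We claim that $|I_{j+3}|\le\frac34|I_j|$.

Put $w=w_{j+3}$ and $m=n_{j+3}\ge8n_j$. The first occurrence of $w_j$ in $w$ ends within the first $3n_j$ letters. The rest of $w$ is a string $Z$ of $j$-blocks, of total length at least $m/2$. Let $\zeta\in I_j$ be the average of $f$ over $Z$.

Let $U$ be the shortest power of $u_{j+3}$ with $|U|\ge m$, so that $|U|\le2m$. By Lemma~\ref{two}(ii), each copy of $u_{j+3}$ in $wU$ is preceded by $w$, and $U$ ends in $w$. Hence $U$ is a string of $j$-blocks, cut at the ends of the occurrences of $w_j$ in $wU$, and this string ends with $Z$. As $|Z|\ge|U|/4$, we get
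\[
f(u_{j+3})/|u_{j+3}|\in\tfrac14\zeta+\tfrac34I_j .
\]
The same holds for $v_{j+3}$, which proves the claim.

An interval of length $L$ consists of complete $j$-blocks and at most $4n_j$ other positions. So the sum in the statement has modulus at most $|I_j|L+16n_j$. For $j=k+3i$ this is at most $2(3/4)^iL+16C^{3i}n_k$. Choose $i$, and then $K$.
\end{proof}

\section{Discrete spectrum}\label{disc}

In this section we assume in addition that $X$ is balanced on words.

\subsection{Staircases}

Let $g_k(x)=1/|u_k|$ if the $k$-block containing position $0$ is $u_k$, and $g_k(x)=0$ otherwise. Write $g_k=\beta_k+h_k\circ\sigma-h_k$ as in \eqref{cob}. The \textbf{$k$-th staircase} of $x$ is the function
\[
H_k^x(t)=h_k(\sigma^tx)+\beta_kt\qquad(t\in\Z),
\]
extended to $\R$ by linear interpolation. It is constant across each block $v_k$ and rises linearly by $1$ across each block $u_k$.

\begin{lemma}\label{lattice}
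Let $\Lambda_k=\Z(|u_k|,1)+\Z(|v_k|,0)$. The points $(s,H_k^x(s))$, where $s$ ranges over the $k$-cuts of $x$, lie in a single coset of $\Lambda_k$. This coset depends only on $\phi(x)$.
\end{lemma}

\begin{proof}
Consecutive points differ by a generator of $\Lambda_k$, so they define a coset $\psi(x)\in\R^2/\Lambda_k$. The map $\psi$ is continuous because $r_k$ and $h_k$ are. Since $H_k^{\sigma x}(t)=H_k^x(t+1)-\beta_k$, we have $\psi(\sigma x)=\psi(x)-(1,\beta_k)$. So $\psi$ is an equivariant map to a torus rotation, and is constant on the fibers of $\phi$.
\end{proof}

We say that $x$ and $y$ have a \textbf{$k$-coincidence} in an interval if they agree on at least $n_k/2$ consecutive positions of that interval.

\begin{lemma}\label{close}
If $\phi(x)=\phi(y)$ and $|H_k^x(t)-H_k^y(t)|\le1/4$ for some $t\in\R$, then $x$ and $y$ have a $k$-coincidence in $[t-4n_k,t+4n_k]$.
\end{lemma}

\begin{proof}
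We drop the index $k$. By Lemma~\ref{lattice}, after subtracting one constant from both staircases, all cuts of $x$ and $y$ have integer height. The cuts of $x$ and $y$ of any given height lie in one progression of difference $|v|$.

It suffices to find cuts $s$ of $x$ and $s'$ of $y$, of equal height and within $3n$ of $t$, with $|s-s'|\le|u|/4\le n/2$. If $s=s'$, both points read $w$ on $[s-n,s)$. If not, $|v|$ divides $|s-s'|$, which is therefore a period of $w$. Then $x$ and $y$ agree on $[s-n,s)\cap[s'-n,s')$, which has length at least $n/2$.

Assume that $H^y(t)\le H^x(t)$. If $[H^y(t),H^x(t)]$ contains no integer, then $t$ lies in a block $u$ of each point, and these blocks start at the same height. Their starting points are $|u|(H^x(t)-H^y(t))$ apart, so they serve as $s$ and $s'$.

Otherwise let $j$ be the integer in that interval, and put
\[
t_1=t-|u|(H^x(t)-j),\qquad t_2=t+|u|(j-H^y(t)).
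\]
Then $H^x(t_1)=H^y(t_2)=j$, $t_1\le t\le t_2$ and $t_2-t_1\le|u|/4$. The level sets $\{H^x=j\}$ and $\{H^y=j\}$ are compact intervals. The endpoints of each are cuts, as are all points of the progression which lie in it. If the level sets have a common point in $[t_1,t_2]$, then the last point of the progression at or before it is a cut of both $x$ and $y$. If they do not, then the right endpoint of the first and the left endpoint of the second both lie in $[t_1,t_2]$. In either case we have found $s$ and $s'$.
\end{proof}

Next we show that, in the absence of coincidences, the relative position of two staircases passes from each scale to the next.

\begin{lemma}\label{signs}
There are an integer $K$ and signs $\varepsilon_k\in\{\pm1\}$ with the following property. If $\phi(x)=\phi(y)$ and $x,y$ have no $k$-coincidence in $[-Kn_k,Kn_k]$, then
\[
\varepsilon_k\big(h_k(x)-h_k(y)\big),\qquad
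\varepsilon_k\big(h_k(\sigma x)-h_k(\sigma y)\big),\qquad
\varepsilon_{k+1}\big(h_{k+1}(x)-h_{k+1}(y)\big)
\]
are nonzero and have the same sign.
\end{lemma}

\begin{proof}
The sums of $g_{k+1}$ over the two $(k+1)$-blocks are $1$ and $0$. So there are reals $b_k,c_k$ such that $g_k-(c_kg_{k+1}+b_k)$ sums to zero over both. Let $F$ be the $(k+1)$-local function which Lemma~\ref{two}(iv) associates with it. Put $\varepsilon_0=1$, and let $\varepsilon_{k+1}=-\varepsilon_k$ if $c_k<0$ and $\varepsilon_{k+1}=\varepsilon_k$ otherwise.

Across a $(k+1)$-block, $g_k$ is nonnegative and has total at most $|u_{k+1}|/|u_k|\le4C$. The function $c_kg_{k+1}+b_k$ is constant there and has the same total. As $F$ is the difference of their partial sums, $|F|\le4C$.

The continuous function $h_k-c_kh_{k+1}-F$ changes by a constant under $\sigma$. Being bounded, it is invariant, and hence constant. Writing $D_k=H^x_k-H^y_k$, we obtain
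\begin{equation}\label{compare}
D_k(t)=c_kD_{k+1}(t)+F(\sigma^tx)-F(\sigma^ty)\qquad(t\in\Z).
\end{equation}
Apply Lemma~\ref{unif} to $F/(4C)$. There is an integer $K_0\ge1$, independent of $k$, such that the average of $F(\sigma^tx)-F(\sigma^ty)$ over $0\le t<K_0n_k$ has modulus at most $1/8$. Set $K=K_0+4C$.

A $(k+1)$-coincidence is also a $k$-coincidence. So Lemma~\ref{close} gives $|D_k|>1/4$ and $|D_{k+1}|>1/4$ on the real interval $[0,K_0n_k]$. By continuity each has constant sign there. Averaging \eqref{compare} shows that $c_kD_{k+1}$ is nonzero with the same sign as $D_k$, and the lemma follows.
\end{proof}

\subsection{Coincidences are rare}

\begin{lemma}\label{rare}
Let $\lambda$ be a $\sigma\times\sigma$-invariant probability measure on $X\times X$. For $\lambda$-almost every $(x,y)$ with $x\ne y$, there are only finitely many $k$ for which $x$ and $y$ have a $k$-coincidence in $[-Kn_k,Kn_k]$.
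\end{lemma}

\begin{proof}
Let $Y_m=\{(x,y):x_0\ne y_0,\ x_{[1,m]}=y_{[1,m]}\}$. On $(\sigma\times\sigma)^mY_m$, the last disagreement at or before $0$ is at $-m$. These sets are therefore disjoint, and $\sum_m\lambda(Y_m)\le1$. Put $m_k=\lceil n_k/2\rceil$. Since $\lambda(Y_m)$ is nonincreasing and $m_k-m_{k-1}\ge n_k/8$, we get
\[
\sum_kn_k\lambda(Y_{m_k})<\infty .
\]
The same holds for the sets $Y_m'$ defined with $[-m,-1]$ in place of $[1,m]$.

If $x\ne y$, then $[-Kn_k,Kn_k]$ contains a disagreement for all large $k$. If it also contains a $k$-coincidence, then some disagreement in it is adjacent to a $k$-coincidence. So $(x,y)$ lies in one of $2Kn_k+1$ translates of $Y_{m_k}\cup Y'_{m_k}$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{iso}
The map $\phi$ is a measure-theoretic isomorphism.
\end{theorem}

\begin{proof}
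Disintegrate $\mu=\int\mu_\xi\,d\xi$ over Haar measure on $\M$, and let $\lambda=\int\mu_\xi\times\mu_\xi\,d\xi$. By Lemmas~\ref{signs} and~\ref{rare}, for $\lambda$-almost every $(x,y)$ the sequence
\[
\sgn\big(\varepsilon_kh_k(x)-\varepsilon_kh_k(y)\big)
\]
is eventually constant. Its final value $S(x,y)$ vanishes only if $x=y$, and satisfies $S(\sigma x,\sigma y)=S(x,y)=-S(y,x)$.

The function $\Phi(x)=\int S(x,y)\,d\mu_{\phi(x)}(y)$ is invariant, and it has integral zero by antisymmetry. By ergodicity $\Phi=0$ almost everywhere.

If the real numbers $a,b,c$ are not all equal, then
\[
\sgn(a-b)\sgn(a-c)+\sgn(b-a)\sgn(b-c)+\sgn(c-a)\sgn(c-b)=1 .
\]
Let $\lambda_3=\int\mu_\xi\times\mu_\xi\times\mu_\xi\,d\xi$. For $\lambda_3$-almost every $(x,y,z)$, it follows that
\[
S(x,y)S(x,z)+S(y,x)S(y,z)+S(z,x)S(z,y)
\]
equals $0$ if $x=y=z$ and $1$ otherwise. Its integral is $3\int\Phi^2d\mu=0$. So $x=y=z$ almost surely, which means that almost every $\mu_\xi$ is a point mass.
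\end{proof}

\subsection{Dimension groups and orbit equivalence}

\begin{proof}[Proof of Theorem~\ref{A}]
In view of Proposition~\ref{bal} and Theorem~\ref{iso}, only the claims about $E_X$ remain.

Let $g\in C(X,\Z)$ and write it as in \eqref{cob}. Then $e(-h)$ is an eigenfunction for $\beta=\int g\,d\mu$. Conversely, every element of $E_X$ is such an integral, by the construction of $g_0$ in Proposition~\ref{bal}. If $\beta=0$, then $e(-h)$ is constant, so $h$ may be taken integer-valued. Thus integration identifies the dimension group, which is $C(X,\Z)$ modulo coboundaries, with $E_X$. By minimality and unique ergodicity, the order is the one inherited from $\R$.

For all large $k$, the integral $\int g\,d\mu$ is an integer combination of the frequencies of the blocks $u_k$ and $v_k$. So $E_X$ has rank at most two.

By \cite{GPS}, the unital ordered dimension group classifies minimal Cantor systems up to strong orbit equivalence, and its quotient by the classes of integral zero classifies uniquely ergodic ones up to orbit equivalence. Here both groups are $E_X$. A unital order isomorphism between subgroups of $\R$ is the identity, so the last assertion follows.
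\end{proof}

\begin{proof}[Proof of Corollary~\ref{dich}]
If $E_X\subset\Q$, then $\M$ is an odometer. Otherwise Theorem~\ref{A} applies, and $E_X/(E_X\cap\Q)$ is torsion-free of rank one. Its dual is a circle or solenoid. This is a closed subgroup of $\M$, and the quotient is the odometer dual to $(E_X\cap\Q)/\Z$.
\end{proof}

\section{Fibers of the maximal equicontinuous factor}\label{fibers}

In this section $X$ is infinite and minimal with slope less than $3/2$. We use the following results of Creutz and Pavlov.

\begin{proposition}[\cite{CP}]\label{CPfacts}
The subshift $X$ is balanced on words. There are words $U_k,V_k$ for $k\geq0$, and constants $C_1$ and $0<\kappa<1$, such that:
\begin{itemize}
\item for each $k$, each $x\in X$ has exactly one decomposition into copies of $U_k$ and $V_k$;
\item $|V_k|<|U_k|\le4|V_k|$;
\item $U_{k+1}$ and $V_{k+1}$ are concatenations of $U_k$ and $V_k$, each using $U_k$ at most twice;
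\item the absolute determinant $\Delta_k$ of the matrix counting $U_0,V_0$ in $U_k,V_k$ satisfies $1\le\Delta_k\le C_1\kappa^k|V_k|$.
\end{itemize}
\end{proposition}

Balancedness is part of the main theorem of \cite{CP}. The words are those of its Proposition~3.1, with the first three pairs discarded. The bound $|U_k|\le4|V_k|$ follows from the inequality $n_k\le2m_k+2$ (in the notation used there) of its Proposition~3.22. The bound on $\Delta_k$ is its Lemma~4.15, as applied in the proof of its Proposition~4.1.

In this section, $k$-cuts, $k$-blocks and $r_k$ refer to the decomposition into $U_k$ and $V_k$. By uniqueness and compactness, this decomposition depends continuously on $x$, and $(k+1)$-cuts are $k$-cuts. We count lattice points, much as is done for a single Pisot substitution in \cite{BK}.

\begin{proof}[Proof of Theorem~\ref{B}]
\emph{Step 1: discrepancies.} Let $g$ be the indicator that a $0$-block $U_0$ starts at position $0$, and write it as in \eqref{cob}. For a string $W$ of $0$-blocks, let $\theta(W)$ be the number of blocks $U_0$ in it minus $\beta|W|$. This is the increment of $h$ along $W$. The vectors $(|U_k|,\theta(U_k))$ and $(|V_k|,\theta(V_k))$ generate a lattice $\Gamma_k$ of covolume $|V_0|\Delta_k$.

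Since $h$ is bounded, $\theta(U_k)\theta(V_k)\le0$. With $\delta_k=\max(|\theta(U_k)|,|\theta(V_k)|)>0$, we get
\begin{equation}\label{covol}
|V_k|\delta_k\le|U_k||\theta(V_k)|+|V_k||\theta(U_k)|=|V_0|\Delta_k .
\end{equation}
Hence $\delta_k\kappa^{-k/2}\to0$. So for infinitely many $k$, the $k$-th term of this sequence is at least as large as all later ones. Call these $k$ \emph{good}. For good $k$ we have $\sum_{i\ge k}\delta_i\le\delta_k/(1-\sqrt\kappa)$.

\emph{Step 2: oscillation of $h$.} Let $W$ be a string of $i$-blocks which begins an $(i+1)$-block. The copies of $U_i$ in $W$ contribute at most $2\delta_i$ in modulus to $\theta(W)$. The copies of $V_i$ contribute with the opposite sign, and by comparison with the whole block, at most $2\delta_i+\delta_{i+1}$ in modulus. So $|\theta(W)|\le2\delta_i+\delta_{i+1}$.

If $s$ and $t$ are $k$-cuts of $x$ in a common $j$-block, $j>k$, it follows that
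\[
|h(\sigma^sx)-h(\sigma^tx)|\le6\sum_{i\ge k}\delta_i .
\]
Let $j\to\infty$. By minimality the same bound holds for the oscillation of $h$ on the clopen set $\{r_k=0\}$. For good $k$, this oscillation is thus at most $B\delta_k$, where $B=6/(1-\sqrt\kappa)$.

\emph{Step 3: fibers are bounded.} Let $k$ be good, and put $P(x)=(-r_k(x),h(\sigma^{-r_k(x)}x))$. Modulo $\Gamma_k$, this is a continuous map with $P(\sigma x)=P(x)-(1,0)$. So if $\phi(x)=\phi(y)$, then
\[
P(x)-P(y)=i\,(|U_k|,\theta(U_k))+j\,(|V_k|,\theta(V_k))
\]
for some integers $i,j$. The two coordinates on the left have modulus at most $4|V_k|$ and $B\delta_k$. By Cramer's rule and \eqref{covol}, $|i|,|j|\le4(1+B)$. Hence $r_k$ takes at most $(8B+9)^2$ values on any fiber.

The value $r_k(x)$, the $k$-block at the origin and its two neighbors determine $x$ on $[-|V_k|,|V_k|]$. Letting $k\to\infty$ through good indices, we see that every fiber has at most $8(8B+9)^2$ points.

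\emph{Step 4: almost every fiber is a point.} Let $\nu_\xi$ be the uniform probability measure on the finite set $\phi^{-1}(\xi)$. The family $(\nu_\xi)$ is Borel and equivariant. So $\int\nu_\xi\,d\xi$ is invariant, and equals $\mu$. By Theorem~\ref{iso} and uniqueness of disintegration, almost every $\nu_\xi$ is a point mass.
\end{proof}

\section{Existence of examples at the thresholds}\label{examples}

Each example is built from a sequence of pairs $(a,b)$ of binary words, starting with
\[
a_0=0^{100}1,\qquad b_0=0 .
\]
Both words of each pair are concatenations of the words of the previous pair, $|a|\to\infty$, and each $a$ occurs in both words of some later pair. The subshift consists of the sequences all of whose subwords occur in some $a$. It is minimal, and each of its points decomposes into the words of any given pair. We say that $(a,b)$ has \textbf{spacing} $g$ if every point has such a decomposition with at least $g$ letters between consecutive copies of $b$.

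\subsection{Complexity estimates}

Let $(a,b)$ and $(a_*,b_*)$ be consecutive pairs. Their \textbf{marker sequence} $y\in\{0,1\}^\Z$ has a $1$ at the start of each copy of $b$ in the decomposition of $\cdots a_*a_*b_*a_*a_*\cdots$. Its \textbf{gaps} are the distances between consecutive $1$s, and $p_y$ is its complexity function.

\begin{lemma}\label{count}
If $(a_*,b_*)$ has spacing $g_*$, then $p(q)\le|a|+p_y(q+|b|)$ for all $q\le g_*$.
\end{lemma}

\begin{proof}
A window of length $q$ meets at most one $b_*$, so the word in it occurs in $\cdots a_*b_*a_*\cdots$. If that occurrence meets no $b$, the word is one of at most $|a|$ subwords of a power of $a$. Otherwise it is determined by the marks in the window and in the $|b|$ preceding positions.
\end{proof}

\begin{lemma}\label{gaps}
Let $y\in\{0,1\}^\Z$.
\begin{enumerate}
\item[(i)] Suppose that $y$ has exactly two $1$s, or that its bi-infinite sequence of gaps is constantly $G$ apart from one gap in $(G,2G]$. Then $p_y(q)\le1+\frac32q$.
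\item[(ii)] Suppose that the gap sequence is $(G,G_1,G_2)^\infty\,G\,(G,G_1,G_2)^\infty$, with $G_1<G<G_2$. Then $p_y(q)\le1+\big(\frac32+\frac{G_2-G_1}{G_1}\big)q$.
\item[(iii)] Suppose that the gap sequence is $(G,R)^\infty\,G\,(G',R)^J\,(G,R)^\infty$, with $R<G'<G\le L$, where $L=J(G'+R)$. Then for $q\ge R$,
\[
p_y(q)\le1+(G-G')+\min(q,L)+(q-R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s(i)$ count the right-special words of $y$ of length $i$, so that $p_y(q)=1+\sum_{i<q}s(i)$. A right-special word $W$ is either $0^i$, or ends in $10^{g-1}$ where $g$ is a gap and $10^g$ occurs. Below, brackets denote indicators.

(i) Suppose there are two $1$s, at distance $G$. Then $W$ is $0^i$, or is $0^j10^{G-1}$ with $j<G$. In the other case $0^{2G}$ does not occur, and $10^G$ occurs only once, so a word $W$ ending in $10^{G-1}$ is determined by its length. In both cases $s(i)\le1+[G\le i<2G]$, and the bound follows.

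(ii) A word of zeros has length less than $G_2$. Suppose that $W$ ends in $10^{G_1-1}$. Since $W1$ occurs and $G_1$ always follows $G$, one of $W0$ and $10^{G-1}10^{G_1}$ is a suffix of the other. The latter word occurs only once, so $W$ is determined by its length.

Suppose that $W$ ends in $10^{G-1}$. The gap $G_2$ always follows $G_1$, and the gap $G$ never does. So $W=0^j10^{G-1}$ with $j<G_1$. Altogether $s(i)\le1+[G\le i<2G]+[G_1\le i<G_2]$, which gives the bound.

(iii) A word of zeros has length less than $G$. The word $0^R10^R$ occurs exactly once, at the start of the first gap $G'$. If $W$ ends in $10^{R-1}$, then one of $W0$ and $0^R10^R$ is a suffix of the other, because $R$ always follows a longer gap. So $W$ is determined by its length.

Suppose that $W$ ends in $10^{G'-1}$. Being right-special, it does not contain $0^R10^R$. Since $W1$ occurs, $W$ is a suffix of $\cdots10^{G'-1}10^{R-1}10^{G'-1}$, in which the gaps $G'$ and $R$ alternate, and $|W|<L$. Altogether $s(i)\le[i<G]+[G'\le i<L]+[i\ge R]$, which gives the bound.
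\end{proof}

\subsection{A criterion for a continuous eigenvalue}

Let $(a_k,b_k)_{k\geq0}$ be a subsequence of the pairs which includes the first, and suppose that the subshift is uniquely ergodic. Let $\alpha$ be the frequency of the letter $1$, and put
\[
\theta(W)=|W|_1-\alpha|W|,\quad \ell_k=|a_k|,\quad \ell_k'=|b_k|,\quad
\Delta_k=|\ell_k\theta(b_k)-\ell_k'\theta(a_k)|,\quad \delta_k=\Delta_k/\ell_k .
\]
Then $\Delta_0=1$, and each step multiplies $\Delta_k$ by the absolute determinant of its incidence matrix.

Suppose that $a_{k+1}$ and $b_{k+1}$ each contain at least $m\geq 1$ times as many copies of $a_k$ as of $b_k$. Since $\theta$ averages to zero along every point, $\theta(a_k)=-\rho\,\theta(b_k)$ for some $0\le\rho\le1/m$. Hence
\begin{equation}\label{theta}
|\theta(b_k)|\le\delta_k,\qquad|\theta(a_k)|\le\delta_k/m .
\end{equation}
Wherever we use $\delta_k$ below, this supposition holds at every step with $m=1$.

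\begin{lemma}\label{crit}
In this setting, suppose that $a_{k+1}$ and $b_{k+1}$ each contain at most $\nu_k\ge1$ copies of $b_k$, that $\Delta_k\ne0$ for all $k$, and that $\sum\nu_k\delta_k<\infty$. Then $\alpha$ is an irrational continuous eigenvalue.
\end{lemma}

\begin{proof}
As in Step 2 of Section~\ref{fibers}, a string of copies of $a_k$ and $b_k$ which begins $a_{k+1}$ or $b_{k+1}$ has $|\theta|\le\nu_k\delta_k+\delta_{k+1}$. Every prefix of $a_j$ consists of one such string for each $k<j$, followed by a prefix of $a_0$ or $b_0$. So $\theta$ is bounded on the words of the subshift. By the Gottschalk--Hedlund theorem, $x_0=\alpha+h(\sigma x)-h(x)$ with $h$ continuous, and $e(-h)$ is an eigenfunction for $\alpha$. Finally $0<|\theta(b_k)|\le\delta_k\to0$, which is impossible for rational $\alpha$.
\end{proof}

\subsection{An example with slope $2$}\label{ex1}

Let $Q$ be a large absolute integer constant, and put $\eta_k=2^{-k}/Q$. For odd $k$, put
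\[
r_k=k+10,\qquad J_k=Q2^kr_k,\qquad N_k=2J_k+r_k+1 .
\]
Define
\begin{align*}
a_{k+1}&=a_k^{M_k}b_k, & b_{k+1}&=a_k^{2M_k}b_k &&(k\text{ even}),\\
a_{k+1}&=a_k^{N_k}b_ka_k^{r_k}b_k, & b_{k+1}&=a_k^{N_k}b_k\big(a_k^{N_k-1}b_ka_k^{r_k}b_k\big)^{J_k} &&(k\text{ odd}).
\end{align*}
The even step is the one used for the weakly mixing example in \cite{CP23}. We choose the $M_k$ successively, so that $\ell_{k+1}$ is odd, $\ell_k+\ell_k'\le\eta_kM_k\ell_k$, and $\epsilon(q)\le N_{k+1}^{-2}$ for all $q\ge M_k$. Since $N_k+r_k$ is odd, every $\ell_k$ is odd, and arbitrarily large choices of $M_k$ are available. Call the resulting subshift $X_1$.

\emph{Complexity.} The $k$-th pair has spacing $g_k=M_k\ell_k$ for even $k$, and $g_k=r_k\ell_k$ for odd $k$. Let $g_k\le q\le g_{k+1}$. For even $k$, Lemmas~\ref{count} and~\ref{gaps}(i) give $p(q)\le(\frac32+O(\eta_k))q$.

For odd $k$ we have $\ell_k'\le2\ell_k$. Lemma~\ref{gaps}(iii) applies with
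\[
R=r_k\ell_k+\ell_k',\qquad G=N_k\ell_k+\ell_k',\qquad G'=G-\ell_k,\qquad L\le N_k^2\ell_k .
\]
Together with Lemma~\ref{count}, it gives
\[
p(q)\le q+\min(q,L)+1+2\ell_k+\ell_k'-r_k\ell_k\le q+\min(q,L)-\ell_k\le(2-\ell_k/L)q .
\]
Here $q\ge M_{k-1}$, so $\ell_k/L\ge N_k^{-2}\ge\epsilon(q)$. Thus $p(q)\le(2-\epsilon(q))q$ for all large $q$, and $\liminf p(q)/q\le3/2$. In particular $X_1$ is uniquely ergodic.

\emph{Eigenvalue and balancedness.} The absolute determinant is $M_k$ at an even step and $|2J_k+r_k-N_k|=1$ at an odd step. So $\delta_{k+1}\le\delta_k$ for even $k$, and $\delta_{k+1}\le\delta_k/N_k$ for odd $k$. Lemma~\ref{crit} applies with $\nu_k=1$ for even $k$ and $\nu_k=N_k$ for odd $k$, because $N_k/N_{k-2}$ is bounded. Hence $\alpha$ is an irrational continuous eigenvalue. By Remark~\ref{liminf}, $X_1$ is balanced on words. Using \eqref{theta}, we also record that
\begin{equation}\label{small}
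\sum_k\delta_k\le\frac3{101},\qquad M_k|\theta(a_k)|\le\delta_k\ \ (k\text{ even}),\qquad N_k|\theta(a_k)|\le2\delta_k\ \ (k\text{ odd}).
\end{equation}

\emph{Spectrum.} We state this part so that it also covers the next example.

\begin{proposition}\label{mixed}
Keep the parameters of $X_1$. Let $Y$ be a uniquely ergodic binary subshift, and let $A_k$ be words of length $\ell_k$, with $A_0=a_0$, such that:
\begin{enumerate}
\item[(a)] $A_{k+1}=A_k^{m_k}Z_k$ with $\ell_k+|Z_k|\le\eta_k\ell_{k+1}$, where $m_k=N_k$ for odd $k$ and $m_k\le M_k$ for even $k$;
\item[(b)] for even $k$, every point of $Y$ consists of runs of between $m_k$ and $3m_k$ copies of $A_k$, separated by single copies of $Z_k$.
\end{enumerate}
Then $Y$ does not have discrete spectrum, and $\alpha$ is a measurable eigenvalue of $Y$.
\end{proposition}

\begin{proof}
\emph{Step 1: the shifts by $\ell_k'$ stay away from the identity.} Let $d_k$ be the density of disagreement between the periodic sequence $A_k^\infty$ and its shift by $\ell_k'$. The shift by $-\ell_k'$ gives the same density, and $d_0=2/101$. From the definitions, $\ell_{k+1}'\equiv-t\pmod{\ell_{k+1}}$, where
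\[
t=\ell_k'\quad(k\text{ even}),\qquad t=(J_k+r_k)\ell_k+\ell_k'\quad(k\text{ odd}).
\]
In $A_{k+1}^\infty$, compare each copy of $A_k$ in a run $A_k^{m_k}$ with the window $t$ places to its right.

For even $k$, all but a proportion $O(\eta_k)$ of these windows lie in the same run, where their phase modulo $\ell_k$ is $\ell_k'$. For odd $k$, all but a proportion $O(\eta_k)$ lie in the same run or in the next. Their phase is then $t\equiv\ell_k'$ or $t-\ell_{k+1}\equiv-\ell_k'$. Each such window produces $d_k\ell_k$ disagreements. So $d_{k+1}\ge(1-O(\eta_k))d_k$, with an absolute implied constant, and $\inf d_k>0$ if $Q$ is large. By (b) and unique ergodicity,
\begin{equation}\label{away}
\liminf_{k\text{ even}}\ \mu\{x:x_0\ne x_{\ell_k'}\}>0 .
\end{equation}

\emph{Step 2: these shifts tend to the identity on eigenfunctions.} Let $k$ be even and put $s_k=\lfloor m_k/2\rfloor\ell_k$. For large $k$, on a set of measure at least $1/7$, the window $[-\ell_k,\ell_k]$ and its translate by $s_k$ lie in the same run. On another set of measure at least $1/7$, this window and its translate by $s_k+\ell_k'$ lie in consecutive runs. In both cases the two windows carry the same word, since $|Z_k|\equiv\ell_k'\pmod{\ell_k}$.

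Let $f$ be a measurable eigenfunction of modulus one, with eigenvalue $\gamma$, and let $f'$ be locally constant. For $s\in\{s_k,s_k+\ell_k'\}$ and $k$ large, $f'\circ\sigma^s=f'$ on a set of measure at least $1/7$. So $|e(\gamma s)-1|\le14\int|f-f'|\,d\mu$. As $f'$ is arbitrary, $e(\gamma\ell_k')\to1$ along even $k$. If the spectrum were discrete, then $F\circ\sigma^{\ell_k'}\to F$ along even $k$ for every $F\in L^2(\mu)$. This contradicts \eqref{away}.

\emph{Step 3: $\alpha$ is an eigenvalue.} Put $\widehat A_k=\ell_k^{-1}\sum_{i<\ell_k}A_k(i)e(-\alpha i)$, so $|\widehat A_0|=1/101$. For $0\le j<m_k$, the number $e(-\alpha j\ell_k)=e(j\theta(a_k))$ is within $4\pi\delta_k$ of $1$, by \eqref{small}. By (a),
\[
|\widehat A_{k+1}|\ge(1-4\pi\delta_k)|\widehat A_k|-2\eta_k .
\]
Hence $\inf|\widehat A_k|\ge(1-12\pi/101)/101-4/Q>0$.

Let $k$ be even. Outside a set of measure $o(1)$, the word $x_{[0,\ell_k)}$ is a cyclic permutation of $A_k$. In that case
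\[
\Big|\ell_k^{-1}\sum_{i<\ell_k}x_ie(-\alpha i)\Big|\ge|\widehat A_k|-2\pi|\theta(a_k)| .
\]
So these averages do not tend to $0$ in $L^2(\mu)$. By the mean ergodic theorem, $\alpha$ is an eigenvalue.
\end{proof}

Taking $Y=X_1$ and $A_k=a_k$ completes the proof of Theorem~\ref{C}(i).

\subsection{A measurable eigenvalue at slope $3/2$}

A \textbf{doubling} replaces a pair $(a,b)$ by $(a,ba^tb)$; compare the examples in \cite{OP}. When we speak of successive doublings at stage $k$, we choose each exponent so that $t|a|\ge(k+1)(|a|+|b|)$. The exponents then increase. We use doublings to imitate the lengths in $X_1$ at a lower cost in complexity.

\begin{proof}[Proof of Theorem~\ref{C}(ii)]
We build $X_1$, say for $\epsilon(q)=1/q$, and pairs $(A_k,B_k)$ simultaneously. Start with $(A_0,B_0)=(a_0,b_0)$. We will have $|A_k|=\ell_k$ for all $k$ and $|B_k|=\ell_k'$ for odd $k$. For even $k$ we will have $|B_k|=\ell_k'+P_k\ell_k$ with an integer $P_k\ge0$.

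For even $k$, choose $M_k$ as in Section~\ref{ex1}, and so large that $\ell_k+|B_k|\le\eta_k(M_k-P_k)\ell_k$. Put
\[
A_{k+1}=A_k^{M_k-P_k}B_k,\qquad B_{k+1}=A_k^{2M_k-P_k}B_k .
\]

For odd $k$, put $Z_k=B_kA_k^{r_k}B_k$ and $A_{k+1}=A_k^{N_k}Z_k$. Pass from $(A_k,B_k)$ to $(A_k,Z_k)$, and then to $(A_{k+1},A_k)$. Since $\ell_{k+1}$ is odd, there is $i\ge1$ with $2^{i+1}\equiv1\pmod{\ell_{k+1}}$. Perform $i$ successive doublings to reach $(A_{k+1},B_{k+1})$, with exponents large enough that $|B_{k+1}|\ge\ell_{k+1}'$. Modulo $\ell_{k+1}$ we have
\[
2\ell_{k+1}'\equiv-2(J_k+r_k)\ell_k-2\ell_k'\equiv\ell_k ,
\]
and therefore $|B_{k+1}|\equiv2^i\ell_k\equiv\ell_{k+1}'$, as required.

Let $X_2$ be the resulting subshift, and list all the pairs used, including the intermediate ones. Each pair $(a,b)$ has a spacing $g$ such that $g/(|a|+|b|)\to\infty$ along the list. Indeed, we can take $g=t|a|$ if the next step is a doubling with exponent $t$, $g=N_k\ell_k$ for $(A_k,Z_k)$, and $g=(M_k-P_k)\ell_k$ for $(A_k,B_k)$ with $k$ even. Every marker sequence is of the kind in Lemma~\ref{gaps}(i). Applying Lemma~\ref{count} for $g\le q\le g_*$ gives $\slope(X_2)\le3/2$.

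Proposition~\ref{mixed} applies to $X_2$, with $m_k=M_k-P_k$ and $Z_k=B_k$ for even $k$. So $\alpha$ is an irrational measurable eigenvalue and the spectrum is not discrete. By \cite{CP}, the slope is exactly $3/2$.
\end{proof}

\subsection{An isomorphic extension with no singleton fiber}

\begin{proof}[Proof of Theorem~\ref{C}(iii)]
\emph{Step 1: the construction.} Put $c_k=2/(k+20)$ and $D_0=128$. Suppose that $(a_k,b_k)$ and a power of two $D_k$ are given. Perform $\log_2D_k$ successive doublings to reach $(a_k,z_k)$, so that $z_k$ contains $D_k$ copies of $b_k$. Let $D_{k+1}$ be a power of two which is sufficiently large in terms of $k$ and $|z_k|$. Put $M=\lceil(1+c_k)D_{k+1}/3\rceil$ and $P=\lceil2c_kM\rceil\le M/4$, and define
\[
a_{k+1}=a_k^{M}z_k\,a_k^{M-P}z_k\,a_k^{M+P+1}z_k,\qquad b_{k+1}=a_k^{M}z_k .
\]
Call the resulting subshift $X_3$. As in the previous example, the spacings satisfy $g/(|a|+|b|)\to\infty$. The doublings fall under Lemma~\ref{gaps}(i). The displayed step falls under Lemma~\ref{gaps}(ii), with $(G_2-G_1)/G_1=O(c_k)$. So $\slope(X_3)\le3/2$.

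The word $a_{k+1}$ contains as many copies of $b_k$ as $b_{k+1}^3$ does, and one more copy of $a_k$. So $\Delta_{k+1}=D_k\Delta_k$. Since $\ell_{k+1}\ge3M\ell_k$,
\[
D_{k+1}\delta_{k+1}\le\frac{D_k\delta_k}{1+c_k},\qquad\text{and hence}\qquad D_k\delta_k=O(k^{-2}).
\]
By Lemma~\ref{crit} with $\nu_k=3D_k$, the frequency $\alpha$ is an irrational continuous eigenvalue. So Theorem~\ref{A} applies to $X_3$.

\emph{Step 2: the shifts by $d\ell_k'$, $0\le d\le D_k$, are small on $\M$.} Let $\gamma\in E_{X_3}$. The word $a_{k-1}$ has two occurrences in $a_k$ at distance $\ell_k'$. By uniform continuity of the eigenfunction, $\|\gamma\ell_k'\|\to0$. By Theorem~\ref{A} there are integers $m\ge1$ and $m'$ with $m\gamma\in m'\alpha+\Z$. For large $k$,
\[
m\|\gamma\ell_k'\|=\|m\gamma\ell_k'\|\le|m'|\,|\theta(b_k)|\le|m'|\delta_k .
\]
So $\max_{d\le D_k}\|\gamma d\ell_k'\|\to0$. As $\gamma$ is arbitrary, the rotations $T^{d\ell_k'}$ tend to the identity of $\M$, uniformly in $0\le d\le D_k$.

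\emph{Step 3: they change every letter.} We claim that for every $k$ and every $t\in\Z$,
\begin{equation}\label{mix}
\text{the letters }a_k^\infty(t+d\ell_k'),\quad0\le d\le D_k,\quad\text{are not all equal.}
\end{equation}
This is clear for $k=0$. Assume it for $k$, and write $\ell=\ell_k$ and $G=\ell_{k+1}'=M\ell+|z_k|$. Then $\ell_{k+1}=3G+\ell$.

In $a_{k+1}^\infty$, copies of $z_k$ end at $0$, $G$ and $2G-P\ell$ modulo $\ell_{k+1}$. The translates of these positions by $0$, $-G$ and $-2G$ include
\[
0,\quad G-P\ell,\quad G,\quad2G-P\ell,\quad2G+\ell,\quad3G+\ell-P\ell
\]
modulo $\ell_{k+1}$. So the translates have gaps at most $G-P\ell$. Put $I=\lfloor(D_{k+1}-2)/3\rfloor$. Since $M-P\le(1-c_k)D_{k+1}/3+1$ and $D_{k+1}$ is large,
\[
I\ell\ge(G-P\ell)+|z_k|+2\ell .
\]
Hence for each $t$ there is $j\in\{0,1,2\}$ such that $[t+jG-I\ell,\ t+jG]$ contains a whole copy of $a_kz_ka_k$.

For $0\le i\le I$, the integer $d=3i+j$ is at most $D_{k+1}$, and $t+dG\equiv t+jG-i\ell\pmod{\ell_{k+1}}$. This progression has step $\ell$, so it meets each of the $D_k+1$ runs of $a_k$ in $a_kz_ka_k$. Passing a copy of $b_k$ changes its phase in $a_k$ by $-\ell_k'$. So the letters which it reads include $a_k^\infty(t'+d'\ell_k')$ for some $t'$ and all $0\le d'\le D_k$. This proves \eqref{mix} for $k+1$.

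\emph{Step 4: conclusion.} Suppose that some fiber of $\phi$ is a single point. By compactness there is a nonempty open $O\subset\M$ such that the letter $x_0$ is constant on $\phi^{-1}(O)$. By Step 2 there is a nonempty open $O'$ with $T^{d\ell_k'}O'\subset O$ for all large $k$ and all $0\le d\le D_k$.

Every orbit in $\M$ visits $O'$ with bounded gaps. Every $x\in X_3$ contains the run $a_k^M$, whose length exceeds $2|z_k|\ge2D_k\ell_k'$. For large $k$, we can therefore find $t$ in the first half of such a run with $\phi(\sigma^tx)\in O'$. The letters $x_{t+d\ell_k'}$, $0\le d\le D_k$, then lie in the run and are all equal. This contradicts \eqref{mix}.

So no fiber is a single point. By Theorem~\ref{B}, the slope is exactly $3/2$.
\end{proof}

\begin{thebibliography}{BMST}

\bibitem[BD]{BD} M.~Barge and B.~Diamond, \emph{Coincidence for substitutions of Pisot type}, Bull. Soc. Math. France \textbf{130} (2002), 619--626.

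\bibitem[BK]{BK} M.~Barge and J.~Kwapisz, \emph{Geometric theory of unimodular Pisot substitutions}, Amer. J. Math. \textbf{128} (2006), 1219--1282.

\bibitem[BCE]{BCE} V.~Berth\'e, P.~Cecchi Bernales and B.~Espinoza, \emph{Continuous eigenvalues of minimal subshifts via S-adic representations and coboundaries}, arXiv:2602.04833.

\bibitem[BMST]{BMST} V.~Berth\'e, M.~Minervino, W.~Steiner and J.~Thuswaldner, \emph{The S-adic Pisot conjecture on two letters}, Topology Appl. \textbf{205} (2016), 47--57.

\bibitem[Bo]{Bos} M.~Boshernitzan, \emph{A unique ergodicity of minimal symbolic flows with linear block growth}, J. Analyse Math. \textbf{44} (1984/85), 77--96.

\bibitem[CDP]{CDP} M.~I. Cortez, F.~Durand and S.~Petite, \emph{Eigenvalues and strong orbit equivalence}, Ergodic Theory Dynam. Systems \textbf{36} (2016), 2419--2440.

\bibitem[Cr]{Cr} D.~Creutz, \emph{Word complexity cutoffs for mixing properties of subshifts}, arXiv:2611.19805.

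\bibitem[CP1]{CP23} D.~Creutz and R.~Pavlov, \emph{Low complexity subshifts have discrete spectrum}, Forum Math. Sigma \textbf{11} (2023), e96.

\bibitem[CP2]{CP} D.~Creutz and R.~Pavlov, \emph{On minimal subshifts of linear word complexity with slope less than $3/2$}, arXiv:2308.14901, revised version.

\bibitem[DG]{DG} T.~Downarowicz and E.~Glasner, \emph{Isomorphic extensions and applications}, Topol. Methods Nonlinear Anal. \textbf{48} (2016), 321--338.

\bibitem[GJY]{GJY} F.~Garc\'ia-Ramos, T.~J\"ager and X.~Ye, \emph{Mean equicontinuity, almost automorphy and regularity}, Israel J. Math. \textbf{243} (2021), 155--183.

\bibitem[GPS]{GPS} T.~Giordano, I.~Putnam and C.~Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. \textbf{469} (1995), 51--111.

\bibitem[GH]{GH} W.~Gottschalk and G.~Hedlund, \emph{Topological Dynamics}, Amer. Math. Soc. Colloq. Publ. \textbf{36}, 1955.

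\bibitem[HS]{HS} M.~Hollander and B.~Solomyak, \emph{Two-symbol Pisot substitutions have pure discrete spectrum}, Ergodic Theory Dynam. Systems \textbf{23} (2003), 533--540.

\bibitem[HWY]{HWY} W.~Huang, Z.~Wang and X.~Ye, \emph{Measure complexity and M\"obius disjointness}, Adv. Math. \textbf{347} (2019), 827--858.

\bibitem[OP]{OP} N.~Ormes and R.~Pavlov, \emph{On the complexity function for sequences which are not uniformly recurrent}, in Dynamical Systems and Random Processes, Contemp. Math. \textbf{736}, Amer. Math. Soc., 2019.

\end{thebibliography}

\end{document}
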